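\documentclass{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\out}{\mathrm{Out}(F_r)}
\newcommand{\cv}{cv_r}
\newcommand{\cvb}{\overline{cv}_r}
\newcommand{\FF}{\mathcal{FF}_r}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Wh}{\mathrm{Wh}}

\begin{document}

\title{Axis bundles for arbitrary pairs of points in the boundary of the free factor graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
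We show that the geodesic lines in outer space joining two distinct points of the boundary of the free factor graph fill out a closed polyhedron that is proper homotopy equivalent to a line and has compact contractible cross-sections. This plays the role of the theorem that two jointly filling measured foliations determine a unique Teichm\"uller geodesic. The proper homotopy type was previously known, by work of Handel and Mosher, for the pair of fixed points of a nongeometric fully irreducible outer automorphism. We also settle the geometric case, which their work left open: both of their main theorems on the axis bundle hold for every fully irreducible element of $\mathrm{Out}(F_r)$, $r\ge 3$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $r\geq 3$ and let $F_r$ be the free group of rank $r$. The \textbf{outer space} $CV_r$ of \cite{cv86} carries an asymmetric \textbf{Lipschitz metric} and is compactified by a space $\overline{CV_r}$ of projective classes of $F_r$-trees (\S\ref{s:os}). It projects to the \textbf{free factor graph} $\FF$, which is Gromov hyperbolic \cite{bf14}. By \cite{br15,ham12}, a point of $\partial\FF$ is an equivalence class of \textbf{arational} trees, and such a class is a finite-dimensional simplex in $\partial CV_r$ (\S\ref{s:arational}).

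Given subsets $X,Y\subset\partial CV_r$, we say that a geodesic line runs \textbf{from $X$ to $Y$} if its backward end accumulates only in $X$ and its forward end accumulates only in $Y$. The \textbf{bundle} $\A(X,Y)\subset CV_r$ is the union of all such lines. When $X,Y\in\partial\FF$, these are the geodesic lines whose projections to $\FF$ converge to $X$ and $Y$.

Geodesics in $CV_r$ are far from unique, so one asks whether the lines with given endpoints are at least unique in a homotopical sense. Handel and Mosher \cite{hm11} gave an answer for the repelling and attracting trees of a nongeometric fully irreducible $\varphi\in\out$. They described the resulting \textbf{axis bundle} in three ways and proved it proper homotopy equivalent to a line. Two problems remained. One is the case of geometric $\varphi$, which is explicitly set aside in the introduction of \cite{hm11}. The other is the case of endpoints that are not fixed by an automorphism, which includes all but countably many pairs in $\partial \FF$. We solve the first, and we solve the second for all pairs in $\partial\FF$.

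A point $\xi_-\in\partial\FF$ determines a minimal lamination $\Lambda$, and we fix a current $\mu$ supported on $\Lambda$ as in \S\ref{s:arational}. A \textbf{$\Lambda$-isometry} is an equivariant map of trees that is isometric on each leaf of $\Lambda$. A \textbf{cross-section} of a bundle is a level set of the function giving the length of $\mu$ in a graph of volume one.

\begin{thm}\label{thm:main}
Let $\xi_-$ and $\xi_+$ be distinct points of $\partial\FF$. Let $\Delta$ be either the whole class $\xi_+$ or a single point of it. Then $\A(\xi_-,\Delta)$ is a nonempty closed subpolyhedron of $CV_r$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item A point of $CV_r$ lies in $\A(\xi_-,\Delta)$ if and only if it lies on a fold line from $\xi_-$ to $\Delta$, if and only if, after scaling, it admits a $\Lambda$-isometry to a tree in $\Delta$.
\item Every cross-section of $\A(\xi_-,\Delta)$ is a compact contractible polyhedron.
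\item The inclusion into $\A(\xi_-,\Delta)$ of any geodesic line from $\xi_-$ to $\Delta$ is a proper homotopy equivalence. One end of $\A(\xi_-,\Delta)$ accumulates only in $\xi_-$, and the other only in $\Delta$.
\item The space of geodesic lines from $\xi_-$ to $\Delta$, up to translation of the parameter, is an inverse limit of compact contractible metric spaces. In particular it is compact and connected, and has the \v{C}ech cohomology of a point.
\end{enumerate}
\end{thm}

In the periodic case we also recover the description of the bundle by train track maps. This extends \cite[Theorems 1.1 and 1.2]{hm11} to all fully irreducibles.

\begin{thm}\label{thm:periodic}
Let $\varphi\in\out$ be fully irreducible, geometric or not, with repelling tree $T_-$, attracting tree $T_+$, and expanding lamination $\Lambda$. Then $\A(T_-,T_+)$ is equal to each of the following sets:
\begin{enumerate}[label=(\roman*)]
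\item the union of the fold lines from $T_-$ to $T_+$;
\item the set of points that, after scaling, admit a $\Lambda$-isometry to $T_+$;
\item the closure of the set of points carrying an affine train track representative of a positive power of $\varphi$.
\end{enumerate}
The inclusion of any of these fold lines is a proper homotopy equivalence, the two ends converge to $T_-$ and $T_+$, and every cross-section is a compact contractible polyhedron.
\end{thm}

To our knowledge, the contractibility of the cross-sections is new for nongeometric $\varphi$ as well. Finally, one part of the argument needs no hypothesis on the forward endpoint.

\begin{thm}\label{thm:anytarget}
Let $\xi_-\in\partial\FF$ have lamination $\Lambda$, and let $T$ be any very small $F_r$-tree. The set of points of $CV_r$ that, after scaling, admit a $\Lambda$-isometry to $T$ is empty if $T\in\xi_-$ and is contractible otherwise.
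\end{thm}

Here is the idea of the proofs. Following \cite{hm11}, call the domain of a $\Lambda$-isometry to $T$ a \textbf{weak train track}. In \cite{hm11}, a family of weak train tracks is controlled by folding a single train track onto all of its members. We do not look for such a common unfolding. Instead we split $\Lambda$ open until we reach a tree $\Gamma$ whose edges are all very long. By bounded backtracking, the middle portion of each of these edges appears unchanged in every weak train track $G$ of bounded volume. Replacing each vertex of $\Gamma$ by the finite subtree of $G$ that connects the adjacent middle portions gives a new weak train track $G^\sharp$, the \textbf{graft} of $G$. The same construction applies to $T$, and there are $\Lambda$-isometries
\[ G\longleftarrow G^\sharp\longrightarrow T^\sharp .\]
The tree $T^\sharp$ is simplicial, has large volume, and does not depend on $G$. Folding along the two arrows therefore contracts any compact family while keeping its volume bounded below. This control of volume is what gives the statement about cross-sections.

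\subsection{Comparison with surfaces}

Two measured foliations that jointly fill a surface are the horizontal and vertical foliations of a unique Teichm\"uller geodesic \cite{gm91}. In Theorem \ref{thm:main}, the lamination $\Lambda$ and the tree $T$ take the place of the two foliations. The single point of the Teichm\"uller geodesic at a given time is replaced by a compact contractible polyhedron.

As for Teichm\"uller geodesics, the ends need not converge in the compactification. Bestvina, Gupta and Tao \cite{bgt} construct an unfolding path that accumulates on an entire $1$-simplex of arational trees. This is why the backward endpoint in Theorem \ref{thm:main} is a point of $\partial\FF$ rather than a tree. We make no claim about lines whose backward end is not arational.

\subsection{Related work}

Bestvina and Reynolds \cite[\S 6]{br15} obtain lines between arational classes as limits of folding paths, and hyperbolicity of $\FF$ shows that the projections of such lines fellow travel. Unfolding sequences and their laminations are studied in \cite{npr,bgt,bfk}. Hamenst\"adt \cite{ham14} associates coarse axes to suitable pairs of currents. These results do not determine the topology of the set of all lines with given endpoints.

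In the periodic nongeometric case, Los and Lustig \cite{ll04} prove a space of train track maps contractible, and Pfaff and Tsang \cite{pt25} decompose the axis bundle into branched cubes. Our Lemma \ref{lem:peel} uses a short version of the peel-off move of \cite[\S 3]{pt25}; see also the splitting of cut vertices in \cite[\S 4]{hm11}. The notion of a $\Lambda$-isometry, and the use of Skora's semiflow to study weak train tracks, are due to Handel and Mosher. Our proofs do not rely on their main theorems.

\section{Background and notation}\label{s:prelim}

All maps between $F_r$-trees are equivariant.

\subsection{Outer space and the Lipschitz metric}\label{s:os}

Let $\cvb$ be the space of nontrivial minimal very small actions of $F_r$ on $\RR$-trees, topologized by the translation lengths $\|g\|_T$. Let $\cv$ be the subspace of free simplicial actions. Their projectivizations are $\overline{CV_r}$, which is compact, and $CV_r$. We write $S\geq T$ when $\|g\|_S\geq\|g\|_T$ for all $g$.

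We regard $G\in\cv$ as a tree whose vertices are its branch points. The graph $G/F_r$ has at most $3r-3$ edges. Its total length is $\vol(G)$, and the length of its shortest loop is $\sys(G)$. The \textbf{closed cone} $\sigma(G)\subset\cv$ is obtained by varying the edge lengths, allowing a forest to have length zero. The closed cones form a locally finite cover of $\cv$.

A loop that misses an edge represents an element of a proper free factor. So if $g_0$ lies in no proper free factor, then
\begin{equation}\label{eq:filling}
\vol(G)\le\|g_0\|_G\quad\text{for all } G\in\cv .
\end{equation}
For $G\in\cv$ and $T\in\cvb$, put $\Lip(G,T)=\sup_{g\ne1}\|g\|_T/\|g\|_G$. We use three standard facts.

\begin{prop}\label{prop:standard}
Let $G\in\cv$ and $T\in\cvb$, and let $\overline T$ be the metric completion of $T$.
\begin{enumerate}
\item \textup{(\cite{fm11,ak20,hor16})} The supremum $\Lip(G,T)$ is attained on a finite set of primitive elements, the \textbf{candidates} of $G$, which does not depend on $T$. There is a $\Lip(G,T)$-Lipschitz map $G\to\overline T$.
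\item \textup{(Bounded backtracking, \cite[Lemma 3.1]{bfh97})} If $f\colon G\to\overline T$ is $1$-Lipschitz, then $f([p,q])$ lies within distance $\vol(G)$ of $[f(p),f(q)]$ for all $p,q\in G$.
\item \textup{(\cite[Proposition 2.2]{ll03})} If $T$ has dense orbits, then there are trees $R\in\cv$ of arbitrarily small volume with $R\geq T$.
\end{enumerate}
\end{prop}

The Lipschitz metric is $d(G,G')=\log\Lip(G,G')$, computed on representatives of volume one. It vanishes only when $G=G'$ \cite{fm11}. A \textbf{geodesic line} is a map $\gamma\colon\RR\to CV_r$ with $d(\gamma(s),\gamma(t))=t-s$ for $s\le t$. A \textbf{fold line} is the projection of a family $G_t\in\cv$, $t\in \RR$, with $\vol(G_t)=e^{-t}$, equipped with maps $h_{ts}\colon G_s\to G_t$ for $s\le t$ that are isometric on edges and satisfy $h_{ut}h_{ts}=h_{us}$.

Every fold line is a geodesic line. Indeed, for $s'\ll s$, the longest edge of $G_{s'}$ maps to a long segment of $G_s$ on which $h_{ts}$ is isometric. This segment contains an oriented edge $e$ and a translate $ge$ pointing in the same direction. Then $\|g\|_{G_s}=\|g\|_{G_t}$, so $\Lip(G_s,G_t)=1$.

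\begin{lem}\label{lem:ball}
For $R\in\cv$ and $b>0$, the set $\{G\in\cv\mid G\ge R,\ \vol(G)\le b\}$ is compact.
\end{lem}

\begin{proof}
For such a $G$, collapsing a maximal tree of $G/F_r$ gives a rose whose basis satisfies $\|a_i\|_G\le 4b$ and $\|a_ia_j\|_G\le 4b$. The same bounds hold in $R$, which leaves finitely many bases up to conjugation. So the set lies in finitely many closed cones. It is closed, and on it the volume is bounded above and the systole is at least $\sys(R)$.
\end{proof}

\subsection{Currents and arational trees}\label{s:arational}

A \textbf{lamination} is a nonempty closed set of pairs of distinct points of $\partial F_r$ that is invariant under $F_r$ and under the flip. Its elements are \textbf{leaves}. A leaf $\ell$ is realized in $G\in\cv$ by an oriented line $\ell^G$. If a lamination is minimal, then every leaf segment has a translate, up to orientation, in every sufficiently long leaf segment.

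A \textbf{current} is a Radon measure on the set of such pairs, with the same invariance. Each $g\neq 1$ has a counting current $\eta_g$. There is a continuous pairing $\langle T,\nu\rangle$ of $\cvb$ with currents, homogeneous in $T$ and linear in $\nu$, such that $\langle T,\eta_g\rangle=\|g\|_T$ \cite{kl09}. Let $M_r$ be the set of nonzero limits of multiples of counting currents of primitive elements. Its projectivization is compact.

Each $T\in\cvb\setminus\cv$ has a \textbf{dual lamination}
\[ L(T)=\bigcap_{\varepsilon>0}\overline{\{(g^{-\infty},g^{\infty})\mid g\ne1,\ \|g\|_T<\varepsilon\}} .\]
The tree $T$ is \textbf{arational} if no leaf of $L(T)$ has both endpoints in the boundary of one proper free factor. Two arational trees are \textbf{equivalent} if they have the same dual lamination. We use the same letter for an equivalence class and for its projectivization.

\begin{prop}[{\cite{br15}}]\label{prop:BR}\leavevmode
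\begin{enumerate}
\item For each $T\in\cvb\setminus\cv$ there is a $\nu\in M_r$ with $\langle T,\nu\rangle=0$.
\item Arational trees have dense orbits. Each class $\xi$ of arational trees has a minimal lamination $\Lambda_\xi$, contained in its dual lamination, with the following property. If $\nu\in M_r$ and $\langle T,\nu\rangle=0$ for some $T\in\xi$, then $\nu$ has support $\Lambda_\xi$, and $\xi=\{S\in\cvb\mid\langle S,\nu\rangle=0\}$.
\item The classes of arational trees are the points of $\partial\FF$. A sequence in $CV_r$ projects to a sequence converging to $\xi$ if and only if it accumulates only in $\xi$.
\end{enumerate}
\end{prop}

Equivalent trees differ only by the choice of an invariant length measure on one topological tree, and there are finitely many ergodic length measures up to scale. We use this in the following form.

\begin{prop}[{\cite{chl07}, \cite[\S5]{gui00}}]\label{prop:simplex}
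The trees in a class $\xi$ are given by metrics $d_T$ on a single $F_r$-set $\TT$, and these metrics all have the same arcs. They are precisely the nonzero nonnegative linear combinations of finitely many of them.
\end{prop}

\emph{For the rest of the paper, fix a class $\xi_-$, write $\Lambda=\Lambda_{\xi_-}$, and fix $\mu\in M_r$ pairing to zero with the trees in $\xi_-$.} The word ``leaf'' will mean a leaf of $\Lambda$.

\subsection{Weak train tracks}

Let $K$ be a finite subtree of $G\in\cv$ that is a vertex or a union of edges. The \textbf{Whitehead graph} $\Wh(K)$ has a vertex for each edge of $G$ leaving $K$. Two of its vertices are adjacent when some leaf crosses both edges.

\begin{lem}\label{lem:connected}
For every vertex $v$ of every $G\in\cv$, the graph $\Wh(v)$ is connected. In particular, every edge of $G$ lies on a leaf.
\end{lem}

\begin{proof}
Otherwise we can blow up the orbit of $v$ into an orbit of edges crossed by no leaf. Each leaf then projects into a proper subgraph, so its endpoints lie in the boundary of a proper free factor. This contradicts arationality.
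\end{proof}

\begin{df}
Let $G\in\cv$ and $T\in\cvb$. A map $f\colon G\to T$ is a \textbf{$\Lambda$-isometry} if it embeds each leaf $\ell^G$ isometrically. The set of $G$ admitting such a map is denoted $\W(T)$, and its elements are \textbf{weak train tracks}.
\end{df}

A $\Lambda$-isometry is isometric on edges by Lemma \ref{lem:connected}, and is onto by minimality of $T$. If $T\in\cv$, then it sends $\ell^G$ to $\ell^T$, and $\vol(G)\ge\vol(T)$. In particular, $\Lambda$-isometries can be composed.

For an unoriented reduced edge path $w$ in $G/F_r$, let $|w|$ be its length. Let $\nu(w)$ be the mass that a current $\nu$ gives to the set of lines containing a chosen oriented lift of $w$. Given a map $f$ from $G$ to a tree, let $|w|_f$ be the distance between the images of the endpoints of that lift. Below, $\sum^n$ denotes a sum over the paths with $n$ edges.

\begin{lem}\label{lem:formula}
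Let $f\colon G\to\overline T$ be $1$-Lipschitz and let $\nu\in M_r$. Put $A_n=\frac1n\sum^n\nu(w)|w|_f$. Then
\[ \langle G,\nu\rangle=\frac1n{\sum}^n\nu(w)|w|\ \geq\ A_n\ \geq\ \langle T,\nu\rangle\ \geq\ A_n-\frac{2\vol(G)}{n}{\sum}^1\nu(w).\]
\end{lem}

\begin{proof}
All terms are homogeneous and continuous in $\nu$, so we may take $\nu=\eta_g$. Then $\nu(w)$ counts the occurrences of $w$ in the loop $g$, and the first two relations are clear. There are $n$ ways to cut the axis of $g$ into consecutive paths of $n$ edges. Take $k$ consecutive paths $w_1,\dots,w_k$ from one of these. By the triangle inequality and bounded backtracking,
\[ \sum_i|w_i|_f\ \ge\ |w_1\cdots w_k|_f\ \ge\ \sum_i|w_i|_f-2k\,\vol(G).\]
Divide by the number of periods of $g$ covered, let $k\to\infty$, and average over the $n$ ways of cutting.
\end{proof}

\begin{lem}\label{lem:criterion}
Let $\nu\in M_r$ have support $\Lambda$. Then $G\in\W(T)$ if and only if $G\geq T$ and $\langle G,\nu\rangle=\langle T,\nu\rangle$. In particular, $\W(T)$ is closed in $\cv$.
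\end{lem}

\begin{proof}
We have $\nu(w)>0$ exactly when $w$ lies on a leaf. So a $\Lambda$-isometry has $A_n=\langle G,\nu\rangle$ for all $n$, and Lemma \ref{lem:formula} gives the forward implication. Conversely, if $G\ge T$, then there is a $1$-Lipschitz map $f\colon G\to\overline T$. If the two pairings agree, then Lemma \ref{lem:formula} forces $|w|_f=|w|$ for every $w$ on a leaf. Thus $f$ is isometric on leaves. Its image is a union of lines, and so lies in $T$.
\end{proof}

\subsection{Skora's semiflow}\label{s:skora}

A \textbf{morphism} of trees is a surjection that is piecewise isometric on each segment. Given a morphism $f\colon G\to T$ and $\tau\in[0,\infty]$, identify $p,q\in G$ when $f(p)=f(q)$ and $f([p,q])$ lies within $\tau$ of $f(p)$. Call the quotient $S_\tau(f)$. This construction is due to Skora \cite{sko}.

\begin{prop}[{\cite[\S3]{gl07}}]\label{prop:skora}
Each $S_\tau(f)$ is an $\RR$-tree, $f$ factors into morphisms $G\to S_\tau(f)\to T$, and $S_0(f)=G$ and $S_\infty(f)=T$. Applying the construction with parameter $\varepsilon$ to $S_\tau(f)\to T$ gives $S_{\tau+\varepsilon}(f)$. If $G\in\cv$ and each point of $G$ lies in an open arc on which $f$ is injective, then $S_\tau(f)$ is minimal. The tree $S_\tau(f)$ is jointly continuous in $f$ and $\tau\in[0,\infty]$.
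\end{prop}

Continuity refers to the equivariant Gromov--Hausdorff topology, which on $\cvb$ agrees with the topology of translation lengths \cite{pau89}. The following criterion is immediate from its definition. A family of morphisms $f_z\colon G_z\to T_z$ is continuous if there is an $F_r$-set $\cS$, with equivariant surjections $a\mapsto a_z$ onto the trees $G_z$, such that
\begin{equation}\label{eq:continuity}
d(a_z,a'_z)\ \text{ and }\ d(f_z(a_z),f_z(a'_z))\ \text{ are continuous in $z$, for all } a,a'\in\cS .
\end{equation}

\begin{lem}\label{lem:skora}
Let $f\colon G\to T$ be a $\Lambda$-isometry, write $S_\tau=S_\tau(f)$, and suppose $S_\tau\in\cv$.
\begin{enumerate}
\item For $\tau'\le\tau$ we have $S_{\tau'}\in\cv$, and the maps $S_{\tau'}\to S_\tau\to T$ are $\Lambda$-isometries.
\item If $S_\tau\to T$ is not injective, then $S_{\tau+\varepsilon}\in\cv$ and $\vol(S_{\tau+\varepsilon})<\vol(S_\tau)$ for small $\varepsilon>0$.
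\end{enumerate}
\end{lem}

\begin{proof}
The tree $S_{\tau'}$ is minimal, and nontrivial elements translate it by at least $\sys(S_\tau)$. So it lies in $\cv$. The maps $G\to S_{\tau'}\to S_\tau\to T$ are $1$-Lipschitz and their composition is isometric on leaves. This proves (1).

In (2), the map $S_\tau\to T$ is isometric on edges, so it identifies two directions at some vertex. Take $2\varepsilon$ less than every edge length of $S_\tau$. A segment whose image lies in an $\varepsilon$-ball then contains at most one vertex. Hence $S_{\tau+\varepsilon}$ is obtained by folding some initial segments of edges, of positive length at most $\varepsilon$.
\end{proof}

\section{Splitting the lamination}\label{s:splitting}

In this section we unfold a given tree, isometrically along $\Lambda$, until all of its loops are long.

\begin{lem}\label{lem:cutvertex}
Every $G\in\cv$ has a vertex $v$ and an edge $d$ at $v$ such that $\Wh(v)-d$ is disconnected.
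\end{lem}

\begin{proof}
Call a finite subtree $K$ \emph{good} if $\Wh(K)-d$ is connected for every $d$. Suppose that $K$ is the union of disjoint good subtrees $K_1,K_2$ and an edge $e$ joining them. We claim that $K$ is good. Let $d$ be an edge leaving $K$, say from $K_1$. The graph $\Wh(K)-d$ contains the connected graph $\Wh(K_2)-e$. Any other vertex of it is joined to $e$ by a path in $\Wh(K_1)-d$. The last step of that path is a leaf crossing $e$, and this leaf leaves $K$ from $K_2$. So $\Wh(K)-d$ is connected.

Now suppose that every vertex is good. Then so is a lift $K$ of a maximal tree of $G/F_r$, and $\Wh(K)$ is the Whitehead graph of $\Lambda$ in the corresponding rose. Since $\mu\in M_r$, some primitive loop takes every turn of the rose that $\Lambda$ takes. The Whitehead graph of this loop is connected and has no cut vertex. This contradicts Whitehead's lemma \cite{whi36}, by which the Whitehead graph of a primitive element is disconnected or has a cut vertex.
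\end{proof}

\begin{lem}\label{lem:peel}
For every $R\in\cv$ and $t\geq\vol(R)$, there is a $G\in\W(R)$ with $\vol(G)=t$.
\end{lem}

\begin{proof}
The set $\{G\in\W(R)\mid\vol(G)\le t\}$ contains $R$, and is compact by Lemmas \ref{lem:ball} and \ref{lem:criterion}. Let $G$ have maximal volume in it, and suppose that $\vol(G)<t$. Take $v$ and $d$ from Lemma \ref{lem:cutvertex}. The other edges at $v$ fall into nonempty sets $D_1$ and $D_2$ with no leaf passing from one to the other. By Lemma \ref{lem:connected}, some leaf passes from each $D_i$ to $d$.

Replace an initial segment of $d$, of small length $\varepsilon$, by two copies meeting at their terminal points. Attach $D_i$ to the initial point of the $i$th copy, and do this equivariantly. The result is a tree $G'\in\cv$ of volume $\vol(G)+\varepsilon$. No leaf turns from one copy into the other, so the map $G'\to G$ identifying the copies is a $\Lambda$-isometry. This contradicts maximality.
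\end{proof}

\begin{lem}\label{lem:backward}
Let $G_n\in\cv$ be such that $\langle G_n,\mu\rangle$ is bounded and $\vol(G_n)\to\infty$. Then $G_n$ accumulates projectively only in $\xi_-$. If in addition $G_n\in\W(R)$ for a fixed $R\in\cv$, then $\sys(G_n)\to\infty$.
\end{lem}

\begin{proof}
Suppose that $G_n/c_n\to S\in\cvb$ along a subsequence. By \eqref{eq:filling}, $c_n\to\infty$. Hence $\langle S,\mu\rangle=0$, and $S\in\xi_-$ by Proposition \ref{prop:BR}(2).

Now suppose that $G_n\in\W(R)$ and that $\sys(G_n)\le c$ along a subsequence. Since $G_n\ge R$, only finitely many conjugacy classes ever have length at most $c$. Passing to a further subsequence, there is one $g\ne1$ with $\|g\|_{G_n}\le c$ for all $n$, and $G_n/c_n\to S$. Then $\|g\|_S=0$, so $(g^{-\infty},g^\infty)\in L(S)$. But $g$ lies in a proper free factor by \eqref{eq:filling}, contradicting the arationality of $S$.
\end{proof}

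\section{The polyhedron of weak train tracks}\label{s:polyhedron}

We treat a single tree and a whole class together. A \textbf{target} $\Delta$ is either
\begin{itemize}
\item a single tree $T\in\cvb$ with $\langle T,\mu\rangle=1$, or
\item the set $\{T\in\xi_+\mid\langle T,\mu\rangle=1\}$, where $\xi_+\ne\xi_-$ is a class of arational trees.
\end{itemize}
By Proposition \ref{prop:BR}(2), any tree outside $\xi_-$ can be scaled to satisfy $\langle T,\mu\rangle=1$. Within a class, translation lengths are linear in the metric $d_T$, and hence so is $\langle T,\mu\rangle$. By Proposition \ref{prop:simplex}, a target is therefore a compact convex polytope of metrics on one set $\TT$, all with the same arcs. Convex hulls, medians, and projections to lines in $\TT$ do not depend on the metric.

Fix a target $\Delta$ and put $\W=\bigcup_{T\in\Delta}\W(T)$. By Lemma \ref{lem:criterion}, $\W$ lies in the slice $\{G\in\cv\mid\langle G,\mu\rangle=1\}$. This slice projects homeomorphically onto $CV_r$.

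\subsection{Realizing the leaves in the target}

Choose $R\in\cv$ and a map $h\colon R\to\TT$ that is linear on edges for the sum of the metrics at the vertices of $\Delta$. After scaling $R$, the map $h$ is $1$-Lipschitz for every $T\in\Delta$. Put $C=\vol(R)$.

\begin{lem}\label{lem:lines}
For each leaf $\ell$ there is a subset $\ell^\TT\subset\TT$ which, for every $T\in\Delta$, is an oriented bi-infinite geodesic within Hausdorff distance $C$ of $h(\ell^R)$. Let $\pi_\ell$ be the projection to $\ell^\TT$. For each $D>0$ there is an $M>0$ with the following property. If $q$ follows $p$ on a leaf $\ell^R$ at distance at least $M$, then $\pi_\ell h(q)$ follows $\pi_\ell h(p)$ on $\ell^\TT$ at distance at least $D$, in every $T\in\Delta$.
\end{lem}

\begin{proof}
We first claim that $d_T(h(p),h(q))\to\infty$, uniformly, as the length of a leaf segment $[p,q]$ tends to infinity. It suffices to check this at each vertex $T$ of $\Delta$. If it fails, then by bounded backtracking there are arbitrarily long leaf segments whose images have bounded diameter. By minimality of $\Lambda$, the same bound holds for all leaf segments. Lemma \ref{lem:formula} then gives $\langle T,\mu\rangle=0$, a contradiction.

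Let $p'<p<q<q'$ on $\ell^R$. By bounded backtracking, $[h(p'),h(q')]$ contains the segment obtained from $[h(p),h(q)]$ by trimming length $C$ from each end. If $p'$ and $q'$ are far from $p$ and $q$, the claim shows that this trimmed segment is far from $h(p')$ and $h(q')$. So the trimmed segments exhaust a bi-infinite geodesic $\ell^\TT\subset h(\ell^R)$. It consists of the points that lie in $[h(p),h(q)]$ for all $p$ far enough back and all $q$ far enough ahead, and this description does not involve the metric. By bounded backtracking, $h(\ell^R)$ lies within $C$ of it.

Finally, $h(q)$ is within $C$ of $[h(p),h(q')]$ for all $q'$ far ahead. So $\pi_\ell h(q)$ is never more than $C$ behind $\pi_\ell h(p)$. The distance between these two points is at least $d_T(h(p),h(q))-2C$, and the last statement follows from the claim.
\end{proof}

Let $f\colon G\to T$ be a $\Lambda$-isometry with $T\in\Delta$. Then $f$ is at bounded distance from the composition of $h$ with a quasi-isometry $G\to R$, so it maps $\ell^G$ onto $\ell^\TT$, preserving orientation. For $x\in\ell^\TT$, write $\ell_G(x)$ for the point of $\ell^G$ over $x$. This notation depends on $f$. The $F_r$-set
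\[ \cS=\{(\ell,x)\mid \ell\in\Lambda,\ x\in\ell^\TT\}\]
maps equivariantly onto $G$ by $(\ell,x)\mapsto\ell_G(x)$.

\begin{lem}\label{lem:overlap}
Suppose that $x\in\ell^\TT\cap\ell'^\TT$, and that the two lines agree for distance more than $\vol(G)$ on each side of $x$. Then $\ell_G(x)=\ell'_G(x)$.
\end{lem}

\begin{proof}
Take $x_1,x_2$ on both lines, on opposite sides of $x$ and at distance more than $\vol(G)$ from it. Since $G$ is a tree, the point $\ell_G(x)$ of $[\ell_G(x_1),\ell_G(x_2)]$ lies in
\[ [\ell_G(x_1),\ell'_G(x_1)]\ \cup\ [\ell'_G(x_1),\ell'_G(x_2)]\ \cup\ [\ell'_G(x_2),\ell_G(x_2)] .\]
By bounded backtracking, $f$ maps the first and third segments to within $\vol(G)$ of $x_1$ and $x_2$, respectively. So $\ell_G(x)$ lies on the second, where the only point over $x$ is $\ell'_G(x)$.
\end{proof}

\subsection{A continuous choice of $\Lambda$-isometries}

A point of $\W$ need not determine the tree $T$ or the map $f$. Convexity lets us choose both continuously.

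\begin{prop}\label{prop:polyhedron}
The set $\W$ is a closed subpolyhedron of $\cv$ that meets each closed cone in a convex set. One can choose $T_G\in\Delta$ and a $\Lambda$-isometry $f_G\colon G\to T_G$, for each $G\in\W$, so that $T_G$ and all of the distances $d(\ell_G(x),\ell'_G(x'))$ are continuous in $G$.
\end{prop}

\begin{proof}
Fix $\Gamma\in\cv$ whose closed cone meets $\W$. For a vertex $v$ of $\Gamma$, let $J_v$ be the intersection of the lines $\ell^\TT$ over all leaves through $v$. It is a closed interval, possibly degenerate. For $G\in\sigma(\Gamma)$ and $T\in\Delta$, a $\Lambda$-isometry $G\to T$ amounts to an equivariant choice of points $u(v)\in J_v$ such that:
\begin{quote}
whenever a leaf $\ell$ crosses an edge $e$ of $\Gamma$ from $v$ to $w$, the signed $T$-distance from $u(v)$ to $u(w)$ along $\ell^\TT$ equals the length of $e$ in $G$.
\end{quote}
In particular, each $J_v$ is nonempty. Equivariantly orient the $J_v$ and choose points $o_v\in J_v$. Let $y_v$ be the signed $T$-distance from $o_v$ to $u(v)$. The condition $u(v)\in J_v$ is given by at most two inequalities that are affine in $(T,y_v)$. The signed distance above is $\pm y_v\pm y_w\pm d_T(o_v,o_w)$, with signs depending only on $e$ and $\ell$. So the triples $(G,T,y)$ describing $\Lambda$-isometries are cut out by affine equations and finitely many affine inequalities. Projecting to the first coordinate, $\W\cap\sigma(\Gamma)$ is the intersection of $\sigma(\Gamma)$ with a closed convex polyhedron. The first statement follows because the cones are locally finite.

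Take a locally finite triangulation of $\W$ by simplices that are affine in closed cones. Choose $T_G$ and $f_G$ arbitrarily at its vertices, and extend over each simplex affinely in the coordinates $(G,T,y)$. Passing from a cone to a larger one changes $y$ only by signs and by affine functions of $T$, so these extensions agree on common faces. On one simplex, $\ell_G(x)$ is the point of $\ell^G$ at signed distance $\pm y_v\pm d_{T_G}(o_v,x)$ from a fixed vertex $v$ of $\ell^\Gamma$. This signed distance and the edge lengths are continuous in $G$, so the distances in the statement are too.
\end{proof}

We fix such a choice from now on. By \eqref{eq:continuity}, the morphisms $f_G$ form a continuous family.

\section{Scaffolds and grafts}\label{s:grafts}

This section contains the main construction. We use it to contract the sets $\W_{\ge t}=\{G\in\W\mid\vol(G)\ge t\}$.

\subsection{Scaffolds}

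\begin{df}\label{df:scaffold}
A \textbf{scaffold of depth $b>0$} is a tree $\Gamma\in\cv$, together with an equivariant assignment of an oriented segment $I_e=[x_e,x_{\bar e}]\subset\TT$ to each oriented edge $e$ of $\Gamma$. Here $\bar e$ is the reverse of $e$. We require the following.
\begin{enumerate}[label=(\alph*)]
\item If a leaf $\ell$ crosses $e$, then $\ell^\TT$ traverses $I_e$ in the positive direction. If $\ell$ crosses $e$ and later $e'$, then $I_e$ lies before $I_{e'}$ on $\ell^\TT$.
\item In every $T\in\Delta$, each $I_e$ has length at least $b$, and the lines of any two leaves crossing $e$ agree for distance more than $b$ beyond each end of $I_e$.
\end{enumerate}
\end{df}

\begin{prop}\label{prop:scaffold}
Scaffolds of every depth exist.
\end{prop}

\begin{proof}
Let $M$ be given by Lemma \ref{lem:lines} for $D=b+1$. By Lemmas \ref{lem:peel} and \ref{lem:backward}, there is an $R'\in\W(R)$ with $\sys(R')>3M(3r-3)$. Let $h'$ be the composition of a $\Lambda$-isometry $R'\to R$ with $h$. The edges of $R'/F_r$ of length less than $3M$ form a forest. Collapse them to obtain $\Gamma$.

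An oriented edge $e$ of $\Gamma$ corresponds to an edge $[p,q]$ of $R'$ of length at least $3M$. Let $p_1$ and $q_1$ be the points of this edge at distance $M$ from $p$ and $q$, respectively. If $\ell$ crosses $e$, then
\[ \pi_\ell h'(p),\qquad \pi_\ell h'(p_1),\qquad \pi_\ell h'(q_1),\qquad \pi_\ell h'(q)\]
occur in this order on $\ell^\TT$, with gaps at least $b+1$ in every $T\in\Delta$. So $[h'(p),h'(q)]$ meets $\ell^\TT$ in the segment between the first and last of these points. It follows that $\pi_\ell h'(p_1)$ is the median of $h'(p)$, $h'(p_1)$ and $h'(q)$, and so does not depend on $\ell$. Call it $x_e$. Then $x_{\bar e}=\pi_\ell h'(q_1)$.

The line of each leaf crossing $e$ follows $[h'(p),h'(q)]$ for distance at least $b+1$ beyond each end of $I_e$. This gives (b). If $\ell$ later crosses $e'$, then the point $p'_1$ of $e'$ follows $q_1$ at distance at least $2M$. Lemma \ref{lem:lines} then gives (a).
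\end{proof}

\subsection{Grafts}

\begin{constr}[Graft]\label{constr:graft}
Fix a scaffold of depth $b$, and let $G\in\W$ have volume at most $b$. For an oriented edge $e$ of $\Gamma$, choose a leaf $\ell$ crossing $e$ and put
\[ I^G_e=\ell_G(I_e),\qquad x_e^G=\ell_G(x_e).\]
By Lemma \ref{lem:overlap} and Definition \ref{df:scaffold}(b), these do not depend on $\ell$. For a vertex $v$ of $\Gamma$, let $K^G_v\subset G$ be the convex hull of the points $x^G_e$, as $e$ ranges over the edges issuing from $v$.

The \textbf{graft} $G^\sharp$ is obtained from $\Gamma$ by replacing each vertex $v$ by a copy of $K_v^G$ and each edge $e$ by a copy of $I_e^G$, attached at $x^G_e$ and $x^G_{\bar e}$. It is a graph of actions in the sense of \cite{lev94}. The inclusions of the pieces define a map $\alpha_G\colon G^\sharp\to G$.

For $T\in\Delta$, define $T^\sharp$ and $\alpha_T\colon T^\sharp\to T$ in the same way, using the segments $I_e$ and the convex hulls $K_v$ of the points $x_e$, with the metric $d_T$.
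\end{constr}

\begin{lem}\label{lem:graft}
Fix a scaffold of depth $b$. Let $T$ range over $\Delta$, and let $G$ range over the points of $\W$ of volume at most $b$.
\begin{enumerate}
\item The trees $G^\sharp$ and $T^\sharp$ lie in $\cv$, the maps $\alpha_G$ and $\alpha_T$ are $\Lambda$-isometries, and $\vol(T^\sharp)\geq b$.
\item Applying $f_G$ to each piece defines a $\Lambda$-isometry $\beta_G\colon G^\sharp\to (T_G)^\sharp$.
\item The trees $G^\sharp$ lie in a compact subset of $\cv$.
\item The morphisms $\alpha_G$ and $\beta_G$ are continuous in $G$, and $T^\sharp$ is continuous in $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Each piece is a finite tree, so $G^\sharp$ is a simplicial tree with a free cocompact action. Let a leaf $\ell$ cross the edges $\dots,e_i,e_{i+1},\dots$ of $\Gamma$. Its realization in $G^\sharp$ is the concatenation
\[ \cdots\ I^G_{e_i}\ *\ [x^G_{\bar e_i},x^G_{e_{i+1}}]\ *\ I^G_{e_{i+1}}\ \cdots .\]
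By Definition \ref{df:scaffold}(a), these are consecutive segments of $\ell^G$. So $\alpha_G$ is isometric on this line.

If $e$ and $e'$ are adjacent in the Whitehead graph $\Wh(v)$ of $\Gamma$, then $[x_e^G,x^G_{e'}]$ is one of these leaf segments. Since $\Wh(v)$ is connected, the union of these segments is connected and contains every $x_e^G$. Thus
\begin{equation}\label{eq:hull}
K_v^G=\bigcup_{e,e'\text{ adjacent in }\Wh(v)}[x_e^G,x_{e'}^G].
\end{equation}
So every point of $G^\sharp$ lies on a line, and $G^\sharp$ is minimal. The same arguments apply to $T^\sharp$, which contains an edge of length at least $b$. This proves (1).

The map $f_G$ sends $I_e^G$ isometrically onto $I_e$, and each segment in \eqref{eq:hull} isometrically onto $[x_e,x_{e'}]$. So it maps $K_v^G$ onto $K_v$. The resulting map $\beta_G$ takes the concatenation above isometrically to the corresponding concatenation in $(T_G)^\sharp$. This proves (2).

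These segments have lengths $d_{T_G}(x_e,x_{\bar e})$ and $d_{T_G}(x_e,x_{e'})$, which are bounded because $\Delta$ is compact. So $\vol(G^\sharp)$ is bounded. Also $\sys(G^\sharp)\ge b$, and $G^\sharp$ collapses onto $\Gamma$, so it lies in one of finitely many cones. This proves (3).

For (4), map $\cS$ onto $G^\sharp$ using the $\Lambda$-isometry $f_G\alpha_G$. The piece containing the image of $(\ell,x)$ is determined by the position of $x$ among the segments $I_{e_i}$, so it does not depend on $G$. The geodesic between two such images passes through a sequence of pieces that is determined by $\Gamma$, and passes from one to the next at points $x_e^G$. Its length is therefore a fixed finite sum of distances of the form $d(\ell_G(x),\ell'_G(x'))$. Likewise, distances in $T^\sharp$ are fixed finite sums of distances $d_T(x,x')$. Now apply Proposition \ref{prop:polyhedron} and \eqref{eq:continuity}.
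\end{proof}

\subsection{Contractibility}

\begin{thm}\label{thm:superlevel}
For every target $\Delta$ and every $t\ge0$, the set $\W_{\geq t}$ is nonempty and contractible.
\end{thm}

\begin{proof}
The set $\W_{\geq t}$ is a polyhedron, because volume is linear on cones. So it suffices to show that it is nonempty and that the inclusion of each compact subset $Z$ is null-homotopic. Take a scaffold of depth $b>t$, with $b$ also larger than the volume of each point of $Z$. By Lemma \ref{lem:graft}, $T\mapsto T^\sharp$ is a continuous map $\Delta\to\W_{\ge t}$. In particular, $\W_{\geq t}$ is nonempty.

Consider the two maps on $Z\times[0,\infty]$ given by
\[ (G,\tau)\mapsto S_\tau(\alpha_G)\qquad\text{and}\qquad(G,\tau)\mapsto S_\tau(\beta_G).\]
They are continuous by Lemma \ref{lem:graft}(4) and Proposition \ref{prop:skora}. By Lemma \ref{lem:skora}(1), their values lie in $\cv$ and admit $\Lambda$-isometries to $G$ and to $(T_G)^\sharp$, respectively. Both of those trees lie in $\W_{\ge t}$, and hence so do the values.

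At $\tau=0$, both maps equal $G\mapsto G^\sharp$. Together they form a homotopy in $\W_{\ge t}$ from the inclusion of $Z$ to the map $G\mapsto (T_G)^\sharp$. The latter factors through the convex set $\Delta$, so it is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anytarget}]
If $T\in\xi_-$, then $\langle T,\mu\rangle=0<\langle G,\mu\rangle$ for every $G\in\cv$. So $\W(T)$ is empty by Lemma \ref{lem:criterion}. Otherwise a multiple of $T$ is a target, and we apply Theorem \ref{thm:superlevel} with $t=0$.
\end{proof}

\section{Geodesic lines}\label{s:geodesics}

In this section the target $\Delta$ consists of arational trees. Put $\Sigma_t=\{G\in\W\mid\vol(G)=t\}$. The graph of volume one representing a point of $\Sigma_t$ gives $\mu$ length $1/t$. So the $\Sigma_t$ will be the cross-sections of the introduction.

\subsection{The cross-sections}

\begin{lem}\label{lem:proper}
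The map $\vol\colon\W\to(0,\infty)$ is proper. If $G_n\in\W$ and $\vol(G_n)\to0$, then $G_n$ accumulates projectively only in $\Delta$.
\end{lem}

\begin{proof}
Let $G_n\in\W$ have volume at most $b$, write $T_n=T_{G_n}$, and fix a scaffold of depth $b$. Then $G_n^\sharp\ge G_n\geq T_n$, and the $G_n^\sharp$ lie in a compact set. So after passing to a subsequence, $T_n\to T\in\Delta$ and $G_n\to S\in\cvb$, with $S\geq T$.

Suppose that $S\notin\cv$. By Proposition \ref{prop:BR}(1), some $\nu\in M_r$ has $\langle S,\nu\rangle=0$. Then $\langle T,\nu\rangle=0$, so $S$ is arational by Proposition \ref{prop:BR}(2), and has dense orbits. Given $\varepsilon>0$, choose $R'\in\cv$ with $R'\ge S$ and $\vol(R')<\varepsilon$. Since $R'$ has finitely many candidates, $\Lip(R',G_n)\to\Lip(R',S)\le1$. Also $\vol(G_n)\le\Lip(R',G_n)\vol(R')$, because a Lipschitz map $R'\to G_n$ is onto. Hence $\vol(G_n)\to0$. So if the volumes are bounded away from zero, then $S\in\cv$, and $S\in\W$ because $\W$ is closed. This proves properness.

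For the second statement, fix $g\ne1$. The loop $g$ has at most $k$ edges in $G_n^\sharp/F_r$, for some $k$ independent of $n$. Let $p\in G_n$ be the image of a vertex on the axis of $g$ in $G_n^\sharp$. Then $[p,g^mp]$ is covered by $km$ leaf segments, so it is a concatenation of at most $km$ leaf segments. By bounded backtracking, $f_{G_n}$ decreases the distance between its endpoints by at most $2km\,\vol(G_n)$. Dividing by $m$ and letting $m\to\infty$ gives
\[ \|g\|_{T_n}\le\|g\|_{G_n}\le\|g\|_{T_n}+2k\,\vol(G_n).\]
So if $\vol(G_n)\to0$, then $S=T$.
\end{proof}

\begin{lem}\label{lem:retraction}
For $G\in\W$ and $0<t\le\vol(G)$, exactly one of the trees $S_\tau(f_G)$ lies in $\Sigma_t$. This tree $\rho(G,t)$ is continuous in $(G,t)$, and $\rho(G,\vol(G))=G$.
\end{lem}

\begin{proof}
Since $T_G\notin\cv$, Lemma \ref{lem:skora} shows that the set of $\tau$ with $S_\tau(f_G)\in\cv$ is an interval $[0,\tau_0)$, where $\tau_0\le\infty$. On this interval, the trees lie in $\W$ and their volume is continuous and strictly decreasing. As $\tau\to\tau_0$, they converge to $S_{\tau_0}(f_G)\notin\cv$. By Lemma \ref{lem:proper}, their volume tends to zero. This proves the first statement.

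Let $(G_n,t_n)\to(G,t)$ and write $\rho(G_n,t_n)=S_{\tau_n}(f_{G_n})$. By Lemma \ref{lem:proper}, every subsequence has a further subsequence along which these trees converge to a point of $\Sigma_t$, and $\tau_n\to\tau\in[0,\infty]$. By Proposition \ref{prop:skora}, the limit is $S_\tau(f_G)$. So it is $\rho(G,t)$.
\end{proof}

\begin{prop}\label{prop:sections}
Each $\Sigma_t$ is a compact contractible polyhedron, and $\vol\colon\W\to(0,\infty)$ is a proper homotopy equivalence.
\end{prop}

\begin{proof}
The set $\Sigma_t$ is a compact polyhedron by Proposition \ref{prop:polyhedron} and Lemma \ref{lem:proper}. The map $\rho(\cdot,t)$ retracts $\W_{\ge t}$ onto it, so it is nonempty and contractible by Theorem \ref{thm:superlevel}. By Lacher's theorem \cite[Theorem 1.2]{lac69}, a proper surjection between Euclidean neighborhood retracts whose fibers are cell-like is a proper homotopy equivalence. This applies here, since $\W$ is a finite-dimensional locally compact polyhedron, and compact contractible polyhedra are cell-like.
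\end{proof}

\subsection{Weak train tracks and lines}

\begin{prop}\label{prop:foldline}
Every $G\in\W$ lies on a fold line from $\xi_-$ to $\Delta$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:peel}, there are $\Lambda$-isometries $\cdots\to G_2\to G_1\to G_0=G$ with $\vol(G_n)=\vol(G)+n$. Interpolate each of them by Skora's semiflow, and continue forward from $G$ by the trees $\rho(G,t)$. By Lemmas \ref{lem:skora} and \ref{lem:retraction}, this gives one point of each $\Sigma_t$, with compatible $\Lambda$-isometries from larger volume to smaller. Parametrized by $-\log\vol$, it is a fold line. Its ends accumulate as required by Lemmas \ref{lem:backward} and \ref{lem:proper}.
\end{proof}

For the converse we pass to a limit of maximally stretched loops, a technique used in \cite{br15}.

\begin{prop}\label{prop:geodesic}
Every geodesic line from $\xi_-$ to $\Delta$ lies in the projection of $\W$.
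\end{prop}

\begin{proof}
Represent the line by trees $G_t$ of volume $e^{-t}$. Then $\Lip(G_s,G_t)=1$ for $s\le t$, so all translation lengths are nonincreasing in $t$. For fixed $s$, the candidates of $G_s$ that have the same length in $G_s$ and in $G_t$ form a nonempty finite set, which shrinks as $t$ grows. So some primitive $g_s$ has constant length for $t\geq s$. Hence the length functions converge to a nonzero limit as $t\to\infty$. After scaling the whole family, this limit is a tree $T\in\Delta$, and $G_t\ge T$ for all $t$.

Choose $s_n\to-\infty$ so that $G_{s_n}/c_n\to S\in\xi_-$. By \eqref{eq:filling}, $c_n\to\infty$. Let $\nu_n$ be the counting current of $g_{s_n}$, scaled so that $\langle T,\nu_n\rangle=1$. Then $\langle G_t,\nu_n\rangle=1$ for all $t\ge s_n$. In particular $\langle G_0,\nu_n\rangle=1$ for large $n$, so a subsequence converges to some $\nu\in M_r$. We have $\langle S,\nu\rangle=\lim 1/c_n=0$, so $\nu$ has support $\Lambda$ by Proposition \ref{prop:BR}(2). Also $\langle G_t,\nu\rangle=\langle T,\nu\rangle=1$ for every $t$. By Lemma \ref{lem:criterion}, $G_t\in\W(T)$.
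\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Normalize $\Delta$ to be a target. Since fold lines are geodesic lines, Propositions \ref{prop:foldline} and \ref{prop:geodesic} prove (i) and identify $\A(\xi_-,\Delta)$ with $\W$. It is a nonempty closed polyhedron by Proposition \ref{prop:polyhedron} and Theorem \ref{thm:superlevel}. Item (ii) is contained in Proposition \ref{prop:sections}.

If $G,G'\in\W$ and $G\ge G'$, then $\Lip(G,G')=1$, because $\langle G,\mu\rangle=\langle G',\mu\rangle$. Together with the proof of Proposition \ref{prop:geodesic}, and Lemmas \ref{lem:backward} and \ref{lem:proper}, this identifies the geodesic lines from $\xi_-$ to $\Delta$, reparametrized by volume, with the elements of
\[ \cG=\Big\{\gamma\in\prod_{t>0}\Sigma_t\ \Big|\ \gamma(t)\geq\gamma(s)\text{ whenever }t\ge s\Big\}.\]
This set is compact in the product topology. We claim that evaluation $(\gamma,u)\mapsto\gamma(u)$ is jointly continuous. Suppose that $\gamma_n\to\gamma$ and $u_n\to u$, and let $G$ be a limit point of $\gamma_n(u_n)$; limit points exist by Lemma \ref{lem:proper}. Each $\gamma_n(u_n)$ is comparable with $\gamma_n(u)$, so $G$ is comparable with $\gamma(u)$. These two trees have the same volume, so they are equal. The same argument applies to nets, and this proves the claim. Thus the product topology is the compact-open topology, which is metrizable.

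Each $\gamma\in\cG$ is a proper continuous section of $\vol$. By Proposition \ref{prop:sections}, it is a proper homotopy equivalence. Lemmas \ref{lem:backward} and \ref{lem:proper} describe the two ends of $\W$. This proves (iii).

For (iv), define $\cG_b$ in the same way as $\cG$, using only $t\le b$. Then $\cG$ is the inverse limit of the compact metrizable spaces $\cG_b$, $b\in\mathbb N$. For $u\in[0,b]$ and $\gamma\in\cG_b$, put
\[ H_u(\gamma)(t)=\begin{cases}\gamma(t)&\text{if }t\geq u,\\ \rho(\gamma(u),t)&\text{if }t\le u.\end{cases}\]
By Lemma \ref{lem:retraction}, this is a homotopy of $\cG_b$. It starts at the identity and ends at a map that factors through the contractible space $\Sigma_b$. So $\cG_b$ is contractible.
\end{proof}

\section{The axis bundle of a fully irreducible}\label{s:periodic}

Let $\varphi\in\out$ be fully irreducible, with stretch factor $\lambda>1$. It acts on trees by $\|g\|_{T\varphi}=\|\varphi(g)\|_T$, and $T_+\varphi=\lambda T_+$. An \textbf{affine train track representative} of $\varphi^n$ is a self-map of a marked metric graph that represents $\varphi^n$, takes vertices to vertices, and whose $k$th iterate locally stretches each edge by $\lambda^{nk}$, for every $k\ge1$.

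The trees $T_-$ and $T_+$ are arational and represent the two fixed points of $\varphi$ in $\partial\FF$ \cite{bf14,br15}. Let $\xi_-$ be the class of $T_-$. Its lamination $\Lambda$ is the expanding lamination of \cite{bfh97}, and is $\varphi$-invariant. In $\overline{CV_r}$, the class $\xi_-$ is closed, is $\varphi$-invariant, and does not contain $T_+$. The forward orbit of every point other than $T_-$ converges to $T_+$ \cite{ll03}, so $\xi_-$ is the single point $T_-$. Take $\Delta=\{T_+\}$, normalized as a target. Theorem \ref{thm:main} now gives all of Theorem \ref{thm:periodic} except description (iii).

If $G/F_r$ carries an affine train track representative, then the leaves of $\Lambda$ are legal for it. So the limit map to $T_+$ is a $\Lambda$-isometry, after scaling \cite{bfh97}. Since $\W$ is closed, the next proposition completes the proof of Theorem \ref{thm:periodic}.

\begin{prop}
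The points carrying an affine train track representative of a positive power of $\varphi$ are dense in $\W=\W(T_+)$.
\end{prop}

\begin{proof}
We find such points as fixed points of a grafting map. Fix $G\in\W$ and put $b=\vol(G)$. Since $\W$ is a locally compact polyhedron, $G$ has arbitrarily small neighborhoods $N$ in $\W$ that are compact contractible polyhedra. Take $N$ small enough that each $G'\in N$ collapses combinatorially onto $G$. Then each edge of $G$ is also an edge of $G'$.

The maps $f_{G'}$ were chosen affinely on simplices, only finitely many simplices meet $N$, and there are finitely many orbits of vertices. So there is a constant $c$ such that
\begin{equation}\label{eq:close}
d_{T_+}(f_{G'}(p'),f_G(p))\le c
\end{equation}
whenever $G'\in N$ and $p'$ is a vertex of $G'$ that collapses to the vertex $p$ of $G$.

Let $\Gamma_n=\lambda^nG\varphi^{-n}$. Since $\Lambda$ is invariant and $\lambda^nT_+\varphi^{-n}=T_+$, there is a $\Lambda$-isometry $\Gamma_n\to T_+$. For an oriented edge $e$ of $\Gamma_n$, let $I_e$ be its image with length $b+1$ trimmed from each end. For large $n$, this is a scaffold of depth $b$ in which every $I_e$ has length more than $4b$. Let $a_e$ be the first whole edge of $G$ in the segment $I_e^G$. Every leaf crossing $e$ crosses $a_e$ and then the reverse of $a_{\bar e}$, and successive edges of $\Gamma_n$ along the leaf give successive such pairs. These are combinatorial statements, so they hold in every $G'\in N$.

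Let $p_e(G')$ be the initial vertex of $a_e$ in $G'$. Carry out Construction \ref{constr:graft} on $\Gamma_n$ with the points $p_e(G')$ in place of the points $x_e^{G'}$, and call the result $G'^\flat$. The proof of Lemma \ref{lem:graft}(1) shows that $G'^\flat\in\cv$, that the natural map $G'^\flat\to G'$ is a $\Lambda$-isometry, and that \eqref{eq:hull} holds. Since the $p_e(G')$ are vertices, this map takes vertices to vertices. Translation lengths in $G'^\flat$ are fixed finite sums of distances between points $p_e(G')$, so $G'^\flat$ is continuous in $G'$. We obtain a continuous map
\[ \Psi_n\colon N\to\W,\qquad \Psi_n(G')=\lambda^{-n}G'^\flat\varphi^n .\]

The point $p_e(G)$ is within $b$ of $x_e^G$. So $d(p_e(G),p_{\bar e}(G))$ differs from the length of $e$ by at most $4b+2$, and $d(p_e(G),p_{e'}(G))\le 4b+2$ whenever $e$ and $e'$ are adjacent in a Whitehead graph of $\Gamma_n$. All of these distances are measured along leaves, where $f_G$ and $f_{G'}$ are isometric. By \eqref{eq:close}, they change by at most $2c$ when $G$ is replaced by $G'$. Thus $G'^\flat$ is obtained from $\Gamma_n$ by changing edge lengths by bounded amounts and blowing up vertices into trees of bounded total length. The bounds are independent of $n$ and $G'$. After scaling by $\lambda^{-n}$, we see that $\Psi_n$ converges uniformly to the constant map with value $G$.

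For large $n$, then, $\Psi_n$ maps $N$ into itself. By the Lefschetz fixed point theorem, it fixes some $G'\in N$. This means that $G'^\flat=\lambda^nG'\varphi^{-n}$. So the $\Lambda$-isometry $G'^\flat\to G'$ descends to a self-map of $G'/F_r$ that represents $\varphi^n$ and takes vertices to vertices. It takes leaves to leaves, stretching them by $\lambda^n$. Every edge lies on a leaf, so its $k$th iterate locally stretches each edge by $\lambda^{nk}$. It is therefore an affine train track representative of $\varphi^n$.
\end{proof}

\end{document}
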